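\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[A short proof of the comparison Pogorelov estimate]
{A short proof of the comparison Pogorelov estimate for
$\sigma_k$-curvature equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Zhou's Pogorelov estimates for
graphical $\sigma_k$-curvature equations with an arbitrary admissible
comparison graph. The cutoff is a Lorentzian distance between points of the
two graphs, so that one maximization suffices. For data $f(x,u)$ the only
concavity we use is that of $\sigma_k^{1/k}$. For data $f(x,u,Du)$ and
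$2k\ge n$ the same argument needs an inequality of Yan's type, which we prove
from the Cauchy--Schwarz and Newton inequalities. The largest principal
curvature need not be simple.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma_j$ be the elementary symmetric polynomials and let
$\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. We orient the graph of $u$ by the
downward normal $\nu=(Du,-1)/\sqrt{1+|Du|^2}$. Its shape operator $A_u=d\nu$
has eigenvalues $\kappa_1\ge\dots\ge\kappa_n$, and $u$ is
\emph{$k$-admissible} if $\kappa\in\Gamma_k$ everywhere.

\begin{theorem}\label{main}
Let $2\le k\le n$ and $M\ge1$, and let $\Omega\subset\R^n$ be a bounded
domain. Let $u\in C^4(\Omega)\cap C(\overline\Omega)$ and
$w\in C^2(\Omega)\cap C(\overline\Omega)$ be $k$-admissible, with
\[
\rho:=w-u>0\ \text{ in }\Omega,\qquad \rho=0\ \text{ on }\partial\Omega,\qquad
\|Du\|_\infty+\|Dw\|_\infty\le M .
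\]
Suppose that $\sigma_k(A_u)=f(x,u,Du)$, where $f$ is $C^{1,1}$ and
$0<f_0\le f\le f_1$ on a neighborhood of the range of $(x,u,Du)$. Assume that
\[
\textup{(a)}\ \ f=f(x,u),\qquad\text{or}\qquad \textup{(b)}\ \ 2k\ge n .
\]
Then
\[
\sup_\Omega\rho^\beta|A_u|\le C,
\]
where $\beta>1$ and $C$ depend only on $n$, $k$, $M$, $\sup\rho$, $f_0$,
$f_1$ and $\|f\|_{C^{1,1}}$. In case \textup{(a)} one can take $\beta=36M^4$.
\end{theorem}

\subsection*{Previous results}
Estimates of this type go back to Pogorelov \cite{P}. Chou and Wang \cite{CW}
proved one for $k$-Hessian equations, and Sheng, Urbas and Wang \cite{SUW} for
curvature equations with affine $w$. Qiu and Yan \cite[Theorem 4.5]{QY} allowed
any admissible $w$ in the constant scalar curvature equation, by means of a
two-point maximum principle. Han and Ma \cite{HM} adapted their method to
$\sigma_k/\sigma_{k-2}$.

For general $k$, Theorem \ref{main} is due to Zhou
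\cite[Theorems 1.1 and 1.2]{Z}, who assumes in addition that $k<n$ and that
$\kappa_1>\kappa_2$ everywhere. This is the only earlier proof we know. It uses
the localization of \cite{QY}: a first maximization selects a scale $r$, and a
second one is carried out on a band where the gap lies between $r/2$ and $2r$.
In both cases (a) and (b) it rests on Yan's concavity inequality
\cite[Theorem 1.1]{Yan}. That inequality is proved by splitting the cone into
two regions, with estimates for the inverse Hessian of $\sigma_k$ in one and
G\aa rding-root coordinates in the other. For $2k>n$, Yang \cite{Yang}
independently controlled the same quadratic form, using a hyperbolic polynomial
in one region and an inequality of Zhang in the other.

\subsection*{What is new}
Our contribution is the proof, which is simpler in three ways.
\begin{enumerate}
\item The cutoff is the Lorentzian distance
$\big((w(y)-u(x))^2-4M^2|y-x|^2\big)^{1/2}$. It is homogeneous, so there is no
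scale to select, no band and no second maximization.
\item Case (a) needs no inequality of Yan's type. Its complete proof is in
Section \ref{proof} and uses only the classical facts of Section \ref{facts}.
\item Case (b), including $2k=n$, is the same computation with a larger value
of one parameter. It needs Proposition \ref{conc} below, for which Section
\ref{algebra} gives an elementary proof with no splitting of the cone.
\end{enumerate}
As by-products, the hypotheses $k<n$ and $\kappa_1>\kappa_2$ disappear, and
the exponent in (a) does not depend on $n$ or $k$.

To state the proposition, let $F_i$ and $F_{ij}$ be the partial derivatives of
$F=\log\sigma_k$ at $\lambda\in\Gamma_k\subset\R^n$. For
$b>\lambda_1=\max_i\lambda_i$ and $\xi\in\R^n$ put
\begin{equation}\label{E}
E=-\sum_{i,j}F_{ij}\xi_i\xi_j+2\sum_{p\ge2}\frac{F_p\xi_p^2}{b-\lambda_p}.
\end{equation}

\begin{proposition}\label{conc}
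Let $2\le k\le n$ and $\eta=\big(\sigma_k(\lambda)^{1/k}/\lambda_1\big)^{1/2}$.
Then
\[
bE\ge\min\{1,2k/n\}\,(1-4\eta)\,F_1\xi_1^2 .
\]
\end{proposition}

Letting $b\downarrow\lambda_1$ gives Yan's inequality for every constant
$\gamma<\min\{1,2k/n\}$, with an explicit smallness threshold. When $2k>n$, Yan
also obtains constants slightly larger than $1$. We neither recover nor need
these.

We keep from \cite{QY} the doubling of variables, the isometry between the two
tangent spaces, and the use of G\aa rding's inequality on the upper graph. The
shifted angle weight comes from \cite{CNS5,SUW}. The third-order terms are
grouped as in \cite{Yan,Yang,Z}, and the directions are split by the size of
$|\kappa_i|$ as in \cite{Z}.

\section{Classical facts}\label{facts}

Write $(\lambda|i)$ for $\lambda$ with its $i$th entry deleted, and put
$q_j=\sigma_j/\sigma_{j-1}$. By convention $\sigma_0=1$, $\Gamma_0$ is the
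whole space, and $\sigma_j=0$ if $j$ exceeds the number of variables. We use
the following facts; see \cite{G,CNS3} and \cite[Section 2]{HS}.
\begin{enumerate}
\item[(F1)] If $\lambda\in\Gamma_k$, then $(\lambda|i)\in\Gamma_{k-1}$.
\item[(F2)] The symmetric matrices with eigenvalues in $\Gamma_k$ form a convex
cone, on which $\sigma_k^{1/k}$ is concave.
\item[(F3)] On $\Gamma_{k-1}$ one has $q_1>q_2>\dots>q_k$ (Newton's
inequalities).
\end{enumerate}
Thus $F_i=\sigma_{k-1}(\lambda|i)/\sigma_k>0$ and $E\ge0$ on $\Gamma_k$.
Homogeneity and (F2) give
\begin{equation}\label{garding}
\sum_iF_i\lambda_i=k,\qquad \sum_iF_iB_{ii}\ge0
\quad\text{for every matrix $B$ in the cone.}
\end{equation}
We also need the well-known bounds
\begin{equation}\label{cone}
\lambda_1F_1\ge\frac kn,\qquad \lambda_i>-\frac{n-k}{k}\lambda_1
\qquad(\lambda\in\Gamma_k,\ \lambda_1=\max_j\lambda_j).
\end{equation}
Since $0<1/F_i=\lambda_i+q_k(\lambda|i)$, both follow from
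$kq_k(\lambda|i)\le(n-k)\lambda_1$. This is trivial unless
$(\lambda|i)\in\Gamma_k$, and in that case
$k\sigma_k(\lambda|i)=\sum_{j\ne i}\lambda_j\sigma_{k-1}(\lambda|ij)
\le(n-k)\lambda_1\sigma_{k-1}(\lambda|i)$.

Let $\Sigma$ be the graph of $u$ and $h$ its second fundamental form. At a
given point we use an orthonormal principal frame $e_1,\dots,e_n$ and evaluate
$F_i,F_{ij}$ at $\kappa$. Subscripts on functions on $\Sigma$, and extra
subscripts on $h$, denote covariant derivatives. By the Codazzi and Gauss
equations, $h_{ijl}$ is symmetric and
\begin{equation}\label{simons}
h_{11ii}=h_{ii11}+\kappa_1^2\kappa_i-\kappa_1\kappa_i^2 .
\end{equation}
Put $S_{ij}=\sigma_{k-2}(\kappa|ij)/\sigma_k(\kappa)>0$ for $i\ne j$. The
$C^2$ function $\psi=\log\sigma_k(A_u)$ satisfies
\begin{equation}\label{diff}
\psi_j=\sum_iF_ih_{iij},\qquad
\psi_{11}=\sum_iF_ih_{ii11}+\sum_{i,j}F_{ij}h_{ii1}h_{jj1}
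-\sum_{i\ne j}S_{ij}h_{ij1}^2 .
\end{equation}

\section{Proof of Theorem \ref{main}}\label{proof}

Constants $C,C_1$ depend only on the quantities listed in the theorem.

\subsection*{Step 0. The right-hand side and the parameters}
Since $Du=-(\nu_1,\dots,\nu_n)/\nu_{n+1}$, the equation reads
$\psi=\Psi(X,\nu)$ for $X\in\Sigma$. Here $\Psi$ is defined on an open subset
of $\R^{n+1}\times\R^{n+1}$, and both $|D\Psi|$ and the local Lipschitz
constant of $D\Psi$ are at most $C$. At a point of $\Sigma$ put
$b=1+\kappa_1$ and $Z_i=\ip{D_\nu\Psi}{e_i}$. Then
\begin{equation}\label{rhs}
|Z_i|\le C,\qquad|\psi_i-\kappa_iZ_i|\le C,\qquad
\psi_{11}\ge\sum_iZ_ih_{11i}-Cb-C_1b^2,
\end{equation}
with $C_1=0$ in case (a). Only the last inequality needs comment. Along the
geodesic with initial velocity $e_1$, the curve $\gamma(s)=(X,\nu)$ has
\[
\gamma'(0)=(e_1,\kappa_1e_1),\qquad
\gamma''(0)=\Big(-\kappa_1\nu,\ \sum_ih_{11i}e_i-\kappa_1^2\nu\Big).
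\]
The $C^2$ function
$\Psi(\gamma(s))-D\Psi(\gamma(0))\cdot\gamma(s)+C|\gamma(s)-\gamma(0)|^2$ has a
local minimum at $s=0$. Hence $\psi_{11}\ge D\Psi\cdot\gamma''-2C|\gamma'|^2$,
as required. In case (a) we have $Z_i=0$ and take $\gamma=X$ instead, so no
term $b^2$ arises.

Now fix
\[
N=1+nC_1,\qquad \beta=12M^4(N+2),\qquad \delta=\frac1{4M}.
\]
In case (a), $N=1$ and $\beta=36M^4$. With $\mathbf e=(0,\dots,0,-1)$, put
\[
\varphi=\ip{\nu}{\mathbf e}\in[2\delta,1],\qquad \omega=-\log(\varphi-\delta).
\]

\subsection*{Step 1. The test function}
For $(z,t)\in\R^n\times\R$ let
\[
d(z,t)=\sqrt{t^2-4M^2|z|^2}\quad\text{if }t>2M|z|,\qquad
d(z,t)=0\quad\text{otherwise}.
\]
Fix $0<\varepsilon<\sup\rho$ and let $\widetilde\Sigma$ be the graph of
$w-\varepsilon$. Write $X=(x,u(x))$, $Y=(y,w(y)-\varepsilon)$ and $Y-X=(z,t)$.
Consider
\[
P(x,y)=\big(1+\kappa_1(X)\big)\,e^{N\omega(X)}\,d(Y-X)^\beta
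\]
on the compact set
$K=\{(x,y)\in\overline\Omega\times\R^n: M|y-x|\le\rho(x)-\varepsilon\}$.
Since $\rho(x)\le M\operatorname{dist}(x,\partial\Omega)$, the segment $[x,y]$
lies in $\Omega$ whenever $(x,y)\in K$. So $P$ is well defined and continuous,
and
\[
t\le\rho(x)-\varepsilon+M|z| .
\]
This gives $d\le2\sup\rho$ on $K$. On $\partial K$, where
$\rho(x)-\varepsilon=M|z|$, it gives $d=0$. On the diagonal,
$d=\rho-\varepsilon$. Therefore $P$ attains a positive maximum at an interior
point of $K$. We shall show that at this point
\begin{equation}\label{goal}
bd\le C .
\end{equation}
Then $P\le C\delta^{-N}(2\sup\rho)^{\beta-1}$ on $K$. Taking $y=x$ and letting
$\varepsilon\to0$ gives $\rho^\beta\kappa_1\le C$. The theorem follows, because
$|A_u|\le C\kappa_1$ by \eqref{cone}.

From now on we work at the maximum point, and $b$ is the value of $1+\kappa_1$
there. As $d\le C$, we may assume that
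\begin{equation}\label{large}
bd\ge1,\qquad \kappa_1\ge\max\{1,\,16N^2f_1^{1/k}\}.
\end{equation}
Put $\cL v=\sum_iF_iv_{ii}$ and $Q=\sum_iF_i\kappa_i^2$. By \eqref{cone} and
\eqref{large},
\begin{equation}\label{Q}
Q\ge k\kappa_1/n\ge b/n .
\end{equation}

\subsection*{Step 2. A smooth substitute for $\kappa_1$}
Choose a $C^2$ unit tangent field $V$ on $\Sigma$ near $X$ such that, at $X$,
\[
V=e_1,\qquad \nabla_iV=\sum_{p\ge2}c_{pi}e_p,\qquad
c_{pi}=\frac{h_{1pi}}{b-\kappa_p}.
\]
The function $a=h(V,V)$ satisfies $a\le\kappa_1$, with equality at $X$. Using
$\ip{\nabla^2_{ii}V}{V}=-|\nabla_iV|^2$, we find at $X$ that $a_i=h_{11i}$ and
\begin{equation}\label{aii}
a_{ii}=h_{11ii}+\sum_{p\ge2}\big(4c_{pi}h_{1pi}-2(\kappa_1-\kappa_p)c_{pi}^2\big)
\ge h_{11ii}+2\sum_{p\ge2}\frac{h_{1pi}^2}{b-\kappa_p}.
\end{equation}
Put
\[
\ell=\log(1+a),\qquad G=\ell+N\omega,\qquad \Phi=\log d .
\]
The $C^2$ function $G(X)+\beta\Phi(Y-X)$ on $\Sigma\times\widetilde\Sigma$ has
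a local maximum at our point.

\subsection*{Step 3. An upper bound for $\cL G$}
We claim that
\begin{equation}\label{upper}
|\nabla G|\le\frac Cd,\qquad
\cL G\le\frac1{N+2}\sum_iF_iG_i^2+\frac Cd .
\end{equation}
We have $D\Phi=(-4M^2z,t)/d^2$. Hence $\mu:=|D\Phi|\ge1/d$, and
\begin{equation}\label{hess}
D^2\Phi=d^{-2}\operatorname{diag}(-4M^2,\dots,-4M^2,1)-2D\Phi\otimes D\Phi
\ge-6M^2\mu^2I .
\end{equation}
Let $\tilde\nu$ and $\tilde h$ be the downward normal and the second
fundamental form of $\widetilde\Sigma$ at $Y$. Criticality in $y$ says that
$4M^2z=t\,Dw(y)$. It follows that $d^2\ge3t^2/4$ and
\[
D\Phi=-\mu\tilde\nu,\qquad \mu=\frac t{d^2}\sqrt{1+|Dw|^2}\le\frac{2M}d .
\]

The reflection in the hyperplane $(\nu+\tilde\nu)^\perp$ sends $\nu$ to
$-\tilde\nu$. It therefore sends $e_1,\dots,e_n$ to an orthonormal basis
$\tilde e_1,\dots,\tilde e_n$ of $T_Y\widetilde\Sigma$. Since
$\ip{\nu+\tilde\nu}{\mathbf e}\ge2/\sqrt{1+M^2}$,
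\begin{equation}\label{refl}
|\tilde e_i-e_i|^2=\frac{4\ip{e_i}{\tilde\nu}^2}{|\nu+\tilde\nu|^2}
\le2M^2\ip{e_i}{\tilde\nu}^2 .
\end{equation}
Move $X$ along the geodesic of $\Sigma$ with velocity $e_i$, and move $Y$ along
any $C^2$ curve in $\widetilde\Sigma$ with velocity $\tilde e_i$. Then
$X''=-\kappa_i\nu$ and $\ip{Y''}{\tilde\nu}=-\tilde h(\tilde e_i,\tilde e_i)$.
The first and second derivative tests give
\begin{align*}
0&=G_i+\beta\mu\ip{e_i}{\tilde\nu},\\
0&\ge G_{ii}+\beta D^2\Phi(\tilde e_i-e_i,\tilde e_i-e_i)
+\beta\mu\big(\tilde h(\tilde e_i,\tilde e_i)-\kappa_i\ip{\nu}{\tilde\nu}\big).
\end{align*}
The first line gives $|\nabla G|\le\beta\mu$. Together with \eqref{hess} and
\eqref{refl}, it also shows that the middle term of the second line is at least
$-12M^4G_i^2/\beta=-G_i^2/(N+2)$. Multiply the second line by $F_i$ and sum.
Since $w$ is admissible, \eqref{garding} shows that the last term contributes
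at least $-k\beta\mu$. This proves \eqref{upper}.

\subsection*{Step 4. A lower bound for $\cL G$}
Let $E$ be the form \eqref{E} with $\lambda=\kappa$ and $\xi_i=h_{ii1}$.
Multiply \eqref{aii} by $F_i$ and sum, keeping only the terms $i=1$ and $i=p$
of the double sum. By \eqref{simons} and \eqref{diff},
\[
\cL a\ge\psi_{11}+k\kappa_1^2-\kappa_1Q+E
+2\sum_{p\ge2}\Big(S_{1p}+\frac{F_1}{b-\kappa_p}\Big)h_{11p}^2 .
\]
Since $F_p=F_1+(\kappa_1-\kappa_p)S_{1p}$, the bracket is at least
$F_p/(b-\kappa_p)$. Also $\ell_i=h_{11i}/b$ and $\ell_{ii}=a_{ii}/b-\ell_i^2$.
Therefore
\begin{equation}\label{ell}
\cL\ell\ge\frac{\psi_{11}}b-Q+\Big(\frac Eb-F_1\ell_1^2\Big)
+\sum_{p\ge2}\theta_pF_p\ell_p^2,
\qquad \theta_p=\frac{b+\kappa_p}{b-\kappa_p}.
\end{equation}
Put $\theta_1=-1/N$. We claim that
\begin{equation}\label{theta}
\frac Eb-F_1\ell_1^2\ge\theta_1F_1\ell_1^2,\qquad
\theta_i\ge-\frac1N\quad\text{for all }i .
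\end{equation}
In case (a), $N=1$, and this only says that $E\ge0$ and $\theta_p\ge-1$. In
case (b), $\theta_p>0$ by \eqref{cone}. Moreover $4\eta\le1/N$ by
\eqref{large}, so the first inequality follows from Proposition \ref{conc}.

For the angle function we have $\varphi_i=\kappa_i\ip{e_i}{\mathbf e}$ and
$\varphi_{ii}=\sum_jh_{iij}\ip{e_j}{\mathbf e}-\kappa_i^2\varphi$. By
\eqref{diff} and \eqref{rhs}, $\cL\varphi\le\sum_iZ_i\varphi_i-\varphi Q+C$.
Since $\varphi/(\varphi-\delta)\ge1+\delta$, we get
\begin{equation}\label{omega}
|\omega_i|\le\frac{|\kappa_i|}\delta,\qquad
\cL\omega\ge(1+\delta)Q+\sum_iF_i\omega_i^2+\sum_iZ_i\omega_i-C .
\end{equation}
Add $N$ times this to \eqref{ell}, and use \eqref{theta} and the bound
$\psi_{11}/b\ge\sum_iZ_i\ell_i-C-C_1b$ from \eqref{rhs}. The terms containing
$Z_i$ add up to $\sum_iZ_iG_i\ge-C/d$. By \eqref{Q}, $(N-1)Q\ge C_1b$. As
$d\le C$, we obtain
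\begin{equation}\label{lower}
\cL G\ge\delta Q+\sum_iF_i\big(\theta_i\ell_i^2+N\omega_i^2\big)-\frac Cd .
\end{equation}

\subsection*{Step 5. Conclusion}
For every $i$ we have
\begin{equation}\label{each}
\theta_i\ell_i^2+N\omega_i^2-\frac{G_i^2}{N+2}\ge-\frac{C\kappa_i^2}{bd}.
\end{equation}
Indeed, if $|\kappa_i|\le b/3$, then $i\ne1$ and $\theta_i\ge1/2$. The left
side is then nonnegative, because
$(\ell_i+N\omega_i)^2\le(2+N)(\ell_i^2/2+N\omega_i^2)$. If $|\kappa_i|>b/3$,
use
\[
\theta_i\ell_i^2+N\omega_i^2\ge-\frac{(G_i-N\omega_i)^2}N+N\omega_i^2
=2\omega_iG_i-\frac{G_i^2}N .
\]
Here $|\omega_i|\le C|\kappa_i|$ and $|G_i|\le C/d\le3C|\kappa_i|/(bd)$. Since
$bd\ge1$, \eqref{each} follows.

Combining \eqref{upper}, \eqref{lower} and \eqref{each}, and then using
\eqref{Q}, we get
\[
\delta Q\le\frac{CQ}{bd}+\frac Cd\le\frac{(n+1)CQ}{bd}.
\]
This is \eqref{goal}. \qed

\section{Proof of Proposition \ref{conc}}\label{algebra}

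This section is needed only for case (b). We view $E$ as a single second
derivative. The idea of doing so through fractional-linear changes of the
eigenvalues appears in Yang \cite{Yang}. We estimate that derivative with the
recursion of Marcus and Lopes \cite{ML} (see also \cite{HS}), written in terms
of the parallel sum $g_1:g_2=g_1g_2/(g_1+g_2)$ of \cite{AD}.

Functions of $s$ are smooth near $s=0$, and their values and derivatives are
taken at $s=0$. Call a number $B$ a \emph{ceiling} for $g$ if
\[
g<B\qquad\text{and}\qquad (g')^2\le(B-g)\big(-\tfrac12g''\big).
\]
The second condition says that $\big(1/(B-g)\big)''\le0$. It implies
$g''\le0$.

\begin{lemma}\label{ceiling}
Let $1\le j\le m$ and let $x(s)$ be a curve in $\Gamma_{j-1}\subset\R^m$. If
each $x_i$ has a ceiling $B_i>0$, then $q_j(x)$ has the ceiling
$q_j(B_1,\dots,B_m)$.
\end{lemma}

\begin{proof}
Let $g_1,g_2$ have ceilings $B_1,B_2$. Clearly $cg_1$ has the ceiling $cB_1$
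for $c>0$. By Cauchy--Schwarz, $g_1+g_2$ has the ceiling $B_1+B_2$. We claim
that if $g_1+g_2>0$, then $g=g_1:g_2$ has the ceiling $B=B_1:B_2$. Put
\[
(\alpha_1,\alpha_2)=\frac{(g_2,g_1)}{g_1+g_2},\qquad
(\bar\alpha_1,\bar\alpha_2)=\frac{(B_2,B_1)}{B_1+B_2},
\]
and let $\zeta=\alpha_1-\bar\alpha_1=\bar\alpha_2-\alpha_2$ and
$v=\alpha_1g_1'-\alpha_2g_2'$. We have
\[
B=\bar\alpha_1^2B_1+\bar\alpha_2^2B_2,\qquad
\bar\alpha_1^2g_1+\bar\alpha_2^2g_2=g+(g_1+g_2)\zeta^2,\qquad
g'=\alpha_1^2g_1'+\alpha_2^2g_2' .
\]
These identities and one more differentiation give
\begin{alignat*}{3}
B-g&=\bar\alpha_1^2(B_1-g_1)&&+\bar\alpha_2^2(B_2-g_2)&&+(g_1+g_2)\zeta^2,\\
g'&=\bar\alpha_1\alpha_1g_1'&&+\bar\alpha_2\alpha_2g_2'&&+\zeta v,\\
-\tfrac12g''&=\alpha_1^2(-\tfrac12g_1'')&&+\alpha_2^2(-\tfrac12g_2'')
&&+v^2/(g_1+g_2).
\end{alignat*}
The first line is positive. In each of the three columns on the right, the top
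and bottom entries are nonnegative, and their product is at least the square
of the middle entry. The claim follows by Cauchy--Schwarz.

Now use induction on $j$. The function $q_1$ is a sum. For $j\ge2$, (F1) gives
$(x|i)\in\Gamma_{j-2}$, and
$x_i+q_{j-1}(x|i)=\sigma_{j-1}(x)/\sigma_{j-2}(x|i)>0$. By Euler's identity,
\[
q_j(x)=\frac1j\sum_i\frac{x_i\sigma_{j-1}(x|i)}{\sigma_{j-1}(x)}
=\frac1j\sum_i\big(x_i:q_{j-1}(x|i)\big).
\]
The same formula holds at $(B_1,\dots,B_m)$, so the three rules above complete
the induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{conc}]
Since $E\ge0$, we may assume that $\eta<1/4$. Put $c=\max\{1,n/(2k)\}$ and
consider the curve
\[
\lambda_1(s)=\lambda_1+s\xi_1,\qquad
\lambda_p(s)=\lambda_p+s\xi_p-\frac{s^2\xi_p^2}{b-\lambda_p}\quad(p\ge2).
\]
Then $E=-(\log\sigma_k(\lambda))''$. The curve $x=(\lambda_2,\dots,\lambda_n)$
lies in $\Gamma_{k-1}$, and each of its entries has the ceiling $b$. Put
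$\tau=q_k(\lambda)$ and $r=q_{k-1}(x)$, and split
\[
E=E_1+E_2,\qquad E_1=-(\log\tau)'',\qquad E_2=-(\log\sigma_{k-1}(\lambda))''.
\]
We use the factorizations
\begin{equation}\label{factor}
\begin{aligned}
\sigma_k(\lambda)&=\big(\lambda_1+q_k(x)\big)\,r\,q_{k-2}(x)\cdots q_1(x),\\
\sigma_{k-1}(\lambda)&=(\lambda_1+r)\,q_{k-2}(x)\cdots q_1(x).
\end{aligned}
\end{equation}
By (F3), $q_k(x)<r$ and $\tau^k\le\sigma_k(\lambda)$. Since
$1/F_1=\lambda_1+q_k(x)$, it follows that
\begin{equation}\label{tau}
\tau F_1=\frac r{\lambda_1+r}<1,\qquad \tau<r,\qquad \tau\le\eta^2\lambda_1 .
\end{equation}

\emph{The term $E_1$.} Adjoin the variable
$z(s)=-\tau(0)\exp\big(s\tau'(0)/\tau(0)\big)$, which has the ceiling
$\tau(0)$. For $1\le j\le k-1$ we have $q_j(x)\ge r>\tau$, so
$\sigma_j(x,z)=\sigma_{j-1}(x)(q_j(x)-\tau)>0$. Thus
$(x,z)\in\Gamma_{k-1}\subset\R^n$. By Lemma \ref{ceiling}, $g=q_k(x,z)$ has
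the ceiling
\[
q_k(\mathbf b,\tau)\le\frac{\sigma_k(\mathbf b,\tau)}{\sigma_{k-1}(\mathbf b)}
=\frac{n-k}k\,b+\tau,\qquad \mathbf b=(b,\dots,b)\in\R^{n-1}.
\]
Expanding $\sigma_k(\lambda_1,x,z)$ in $\lambda_1$ and in $z$ gives, for all
small $s$,
\[
\sigma_{k-1}(x,z)\,(\lambda_1+g)=\sigma_{k-1}(\lambda)\,(\tau+z).
\]
At $s=0$ the function $\tau+z$ and its derivative vanish, and
$(\tau+z)''=-\tau E_1$. Hence $g=-\lambda_1$, $g'=-\xi_1$ and $E_1=-Jg''$,
where
\[
J=\frac{\sigma_{k-1}(x,z)}{\sigma_k(\lambda)}
=\frac{\sigma_{k-1}(x)-\tau\sigma_{k-2}(x)}{\sigma_k(\lambda)}
=F_1-\frac1{\lambda_1+r},\qquad J>0.
\]
Multiply the ceiling inequality for $g$ by $J$. We get $E_1\ge0$ and
\begin{equation}\label{E1}
F_1\xi_1^2-\frac{\xi_1^2}{\lambda_1+r}
\le\frac12\Big(\frac{n-k}k\,b+\tau+\lambda_1\Big)E_1\le(1+\eta)\,cb\,E_1 .
\end{equation}

\emph{The term $E_2$.} Each factor $\phi$ on the right of \eqref{factor} is
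positive. It satisfies $\phi''\le0$ by Lemma \ref{ceiling} (if $k=n$, note that
$q_k(x)\equiv0$). So $-(\log\phi)''\ge(\phi'/\phi)^2$, and therefore
\[
E\ge\Big(\frac{r'}r\Big)^2,\qquad
E_2\ge\Big(\frac{\xi_1+r'}{\lambda_1+r}\Big)^2 .
\]
Write $T=F_1\xi_1^2$. The inequality
$\lambda_1y^2\ge2\xi_1y-\xi_1^2/\lambda_1$, valid for all real $y$, and
\eqref{tau} give
\begin{equation}\label{E2}
\begin{aligned}
\lambda_1E_2&\ge2\xi_1\frac{\xi_1+r'}{\lambda_1+r}-\frac{\xi_1^2}{\lambda_1}
=\frac{\xi_1^2}{\lambda_1+r}
+\tau F_1\Big(2\xi_1\frac{r'}r-\frac{\xi_1^2}{\lambda_1}\Big)\\
&\ge\frac{\xi_1^2}{\lambda_1+r}-2\sqrt{\tau TE}-\eta^2T .
\end{aligned}
\end{equation}
In the last step we used $\tau F_1\le\sqrt{\tau F_1}$ and $|r'/r|\le\sqrt E$.

Finally, $2\sqrt{\tau TE}\le\eta(T+bE)$. So \eqref{E1} and \eqref{E2} give
\[
T\le(1+2\eta)\,cb\,E+2\eta T .
\]
Hence $cbE\ge\frac{1-2\eta}{1+2\eta}\,T\ge(1-4\eta)T$.
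\end{proof}

\end{document}
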